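\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defini}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\td}{\operatorname{tr.d.}}

\begin{document}
\title{Zeros of Exponential Polynomials in Fields of Finite Transcendence Degree: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D'Aquino, Macintyre and Terzo showed that, under Schanuel's Conjecture, an exponential polynomial with infinitely many zeros in a field of finite transcendence degree has a simple factor. We give a short proof from textbook facts, without Ritt factorization, anomalous subvarieties, Ramsey's Theorem or the Subspace Theorem.
\end{abstract}

\noindent {\it Mathematics subject classification:} 03C60, 11U09, 11D61.

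\section{Introduction}

The exponential fields constructed by Zilber in \cite{zilber} satisfy Schanuel's Conjecture, and one of them is conjecturally isomorphic to $\mathbb C$. Complex analysis is not available in these fields, so facts about zeros of exponential polynomials need algebraic proofs. In \cite{DMT} D'Aquino, Macintyre and Terzo derived several such facts from their Theorem 4.1: under Schanuel's Conjecture, if $f(z)=\sum\lambda_je^{\mu_jz}$ vanishes on an infinite set of finite transcendence degree, then $f$ has a simple factor. Their proof uses Ritt's factorization theorem \cite{ritt}, the structure theorem of Bombieri, Masser and Zannier for anomalous subvarieties \cite{BMZ}, Ramsey's Theorem, and their earlier work on Shapiro's Conjecture \cite{shapiro}. It also uses the theorem of Evertse, Schlickewei and Schmidt \cite{ESS}, which rests on the Subspace Theorem.

We prove the same theorem, in the same generality, with none of these results. The aim is to put infinitely many of the zeros in an arithmetic progression. We work with a minimal vanishing subsum of $f$ instead of an irreducible factor. One application of Schanuel's Conjecture confines the zeros to a finite dimensional $\Q$-space, and a Wronskian argument then shows that the relevant exponentials are algebraic. A second application, in the form of the four exponentials statement, forces the zeros onto a rational line. It is this step that removes the Subspace Theorem: on a line, Galois theory bounds the denominators and Skolem's $p$-adic method finishes the proof. Beyond basic field theory we quote only the Wronskian criterion, Dirichlet's Unit Theorem and Strassman's Theorem. For a reader who accepts \cite{ESS}, the whole proof consists of Lemmas \ref{schanuel} and \ref{division} and Remark \ref{shortcut}.

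The closest earlier argument is Mantova's treatment \cite{mantova} of the equation $p(z,e^z)=0$. He passes to a finite dimensional space following Marker \cite{marker}, bounds denominators by a theorem of G\"unayd\i n \cite{gun}, reduces to algebraic exponentials by a function field theorem of Zannier, and then uses Schanuel's Conjecture again. We adapt this plan and prove directly the special cases that we need. The lemmas below use known ideas, which are credited where they occur. Two recent papers deal with more general functions. D'Aquino and Eterovi\'c \cite[Theorem 6.8]{DE} extend the theorem to polynomial coefficients, again starting from the factorization theorem (we have seen only excerpts of their paper, and make no finer comparison). Yao \cite{yao} studies common zeros over $\mathbb C$. He reaches a finite dimensional space through a relative form of Schanuel's inequality, and then uses $p$-adic interpolation together with theorems of Laurent and Ax.

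\section{Exponential polynomials and vanishing sums}

Throughout, $K$ is a $LECS$-field in the sense of \cite{DMT}. This means that $K$ is algebraically closed of characteristic $0$, that $z\mapsto e^z$ is a homomorphism of $(K,+)$ onto $K^\times$ with infinite cyclic kernel $2\pi i\Z$, and that the following holds.

\smallskip
\noindent ({\bf SC}) If $b_1,\ldots,b_r\in K$ are linearly independent over $\Q$, then
$$\td_\Q(b_1,\ldots,b_r,e^{b_1},\ldots,e^{b_r})\geq r.$$

Let $\mathcal E$ be the ring of functions
$$f(z)=\lambda_1e^{\mu_1z}+\ldots+\lambda_Ne^{\mu_Nz},\qquad \lambda_j,\mu_j\in K,$$
and let $Z(f)$ be the set of zeros of $f$ in $K$. We always take the $\mu_j$ distinct and the $\lambda_j$ nonzero. One calls $f$ {\it simple} if the $\mu_j$ span a $\Q$-space of dimension $1$, and {\it irreducible} if it is not a product of two non-units. By a {\it binomial} we mean a simple polynomial $1-ae^{\mu z}$ with $a,\mu\neq0$. An {\it affine substitution} $z\mapsto x+yz$, with $y\neq0$, induces an automorphism of $\mathcal E$ which permutes the binomials.

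\begin{defini}
A vanishing sum $u_1+\ldots+u_n=0$ of elements of $K^\times$ is {\it non-degenerate} if no nonempty proper subsum vanishes. A zero $x$ of $f$ is {\it non-degenerate} if the sum $\sum\lambda_je^{\mu_jx}$ is.
\end{defini}

We will use the following observation three times. It is proved by projecting onto a summand.

\begin{quote}
$(\dagger)$ If each term of a non-degenerate vanishing sum lies in some summand of a direct sum of additive subgroups of $K$, then all the terms lie in the same summand.
\end{quote}

The first lemma replaces anomalous subvarieties and Ramsey's Theorem. Its proof is the standard minimization of a predimension, as in \cite{zilber}. For related uses of (SC) see \cite{gunnotes} and \cite[Section 6.1]{yao}.

\begin{lemma}\label{schanuel}
(SC) Let $F$ be a subfield of $K$ of finite transcendence degree. There is a finite dimensional $\Q$-space $A\subseteq F$ such that, in every non-degenerate vanishing sum $e^{a_1}+\ldots+e^{a_n}=0$ with $a_1,\ldots,a_n\in F$, all the differences $a_j-a_l$ lie in $A$.
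\end{lemma}

\noindent{\bf Proof:} For a finite dimensional $\Q$-space $B\subseteq F$ put
$$\delta(B)=\td_F(e^B)-\dim_\Q B.$$
By (SC) this integer is at least $-\td_\Q(F)$, so we can choose $A$ with $\delta(A)$ minimal. Let $L=F(e^A)$.

Take $b_1,\ldots,b_r\in F$ lifting a $\Z$-basis of the subgroup of $F/A$ generated by the $a_j$. Then
$$\td_L(e^{b_1},\ldots,e^{b_r})-r=\delta(A+\Q b_1+\ldots+\Q b_r)-\delta(A)\geq0,$$
so the Laurent monomials in $e^{b_1},\ldots,e^{b_r}$ are linearly independent over $L$. Each $e^{a_j}$ is an element of $L$ times the monomial whose exponents are the coordinates of $a_j$ modulo $A$. By $(\dagger)$ this monomial is the same for all $j$. \qed

\medskip
The second lemma is a qualitative form of the Wronskian argument of Brownawell and Masser \cite{BM} and Voloch \cite{voloch}. Recall that elements of a differential field which are linearly independent over the constants have nonzero Wronskian.

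\begin{lemma}\label{wronskian}
Let $A\subseteq K$ be a finite dimensional $\Q$-space, let $n\geq2$, and let $t\in K$ be transcendental. There is a homomorphism $v:K^\times\to\Q$ with $v(t)=1$ such that only finitely many values $v(e^{a_j-a_l})$ arise from non-degenerate vanishing sums $e^{a_1}+\ldots+e^{a_n}=0$ with $a_1,\ldots,a_n\in A$.
\end{lemma}

\noindent{\bf Proof:} Extend $t$ to a transcendence basis of $K$, and let $C$ be the algebraic closure of the field generated by the other basis elements. Since $K$ is algebraic over $C(t)$, the derivation $d/dt$ extends to a derivation $\partial$ of $K$ with field of constants $C$. Likewise the $t$-adic valuation extends to a valuation $v:K^\times\to\Q$, which is trivial on $C$.

The map $\ell(a)=\partial(e^a)/e^a$ is additive, hence $\Q$-linear. Define finite dimensional $\Q$-spaces by $W_0=\Q$ and $W_{m+1}=\partial W_m+\ell(A)W_m$, where a product of spaces means the span of the products. By induction, $\partial^m(e^a)/e^a\in W_m$ for all $a\in A$. Write $u_j=e^{a_j}$. All the minors of the matrix $(\partial^mu_j/u_j)_{0\leq m<n,\,1\leq j\leq n}$ therefore lie in a finite dimensional $\Q$-space $W$ which does not depend on the $a_j$. Elements with distinct valuations are linearly independent over $\Q$, so the set $S=v(W\setminus\{0\})$ is finite.

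Renumber so that $u_1,\ldots,u_r$ is a basis of the $C$-span of the $u_j$. For $j>r$ write $u_j=\sum_{l\leq r}c_{lj}u_l$ with $c_{lj}\in C$. Differentiating gives the linear system
$$\frac{\partial^mu_j}{u_j}=\sum_{l\leq r}\frac{\partial^mu_l}{u_l}\cdot\frac{c_{lj}u_l}{u_j}\qquad(0\leq m<r).$$
Its determinant is the Wronskian of $u_1,\ldots,u_r$ divided by $u_1\cdots u_r$, and so is nonzero. By Cramer's Rule, $c_{lj}u_l/u_j$ is a quotient of two elements of $W$. Hence $v(u_l/u_j)$ lies in the difference set $S-S$ whenever $c_{lj}\neq0$.

Form a graph on $\{1,\ldots,n\}$ by joining $l$ to $j$ when $c_{lj}\neq0$. Each $u_j$ lies in the $C$-span of the basis elements in its own component, so by $(\dagger)$ the graph is connected. Thus every $v(u_j/u_l)$ is a sum of fewer than $n$ elements of $S-S$. \qed

\section{Zeros in $\Z$ and in $\Q$}

This section does not use (SC).

\subsection{The case of integer zeros}

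The next lemma is known (see \cite{vdPT} and \cite[Section 3]{shapiro}). The one after it is the case of the Skolem--Mahler--Lech Theorem that we need, with the classical proof \cite{lech}.

\begin{lemma}\label{division}
If $f\in\mathcal E$ vanishes on $x+y\Z$, where $y\neq0$, then $f$ is divisible by the binomial $1-e^{2\pi i(z-x)/y}$.
\end{lemma}

\noindent{\bf Proof:} By an affine substitution we may take $x=0$ and $y=1$. If $e^\mu=e^{\mu'}$, then $e^{\mu z}\equiv e^{\mu'z}$ modulo $1-e^{2\pi iz}$. So $f$ is congruent to a sum $\sum c_je^{\mu_jz}$ in which the $e^{\mu_j}$ are distinct. This sum also vanishes on $\Z$, and Vandermonde's determinant shows that every $c_j$ is $0$. \qed

\begin{lemma}\label{skolem}
If $f\in\mathcal E$ vanishes on an infinite set $X\subseteq\Z$, then $f$ vanishes on a progression $r+d\Z$ containing infinitely many points of $X$.
\end{lemma}

\noindent{\bf Proof:} Let $k$ be the field generated by the $\lambda_j$ and the $\alpha_j=e^{\mu_j}$, and let $\overline t=(t_1,\ldots,t_m)$ be a transcendence basis of $k$. Take a nonzero $h\in\Z[\overline t]$ such that all the $\alpha_j^{\pm1}$ are integral over $\Z[\overline t,1/h]$. Choose $\overline b\in\Z^m$ with $h(\overline b)\neq0$, and a prime $p\nmid h(\overline b)$. The sets $b_l+p\Z_p$ are uncountable, so we can send the $t_l$ to algebraically independent elements of them. This extends to an embedding of $k$ in a finite extension of $\Q_p$, in which $h$, and hence every $\alpha_j$, is a unit.

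Choose $d\geq1$ with $\alpha_j^d\equiv1\pmod{p^2}$ for all $j$, and then $r$ with $X\cap(r+d\Z)$ infinite. For $n\in\Z$ we have
$$f(r+dn)=\sum_j\lambda_j\alpha_j^r\exp_p\bigl(n\log_p\alpha_j^d\bigr).$$
The right side is a power series in $n$ converging on $\Z_p$. Strassman's Theorem \cite[Chapter 4]{cassels} says that such a series is identically zero if it has infinitely many zeros in $\Z_p$, as this one does. \qed

\subsection{The case of rational zeros}

Over $\mathbb C$ the following is a special case of the main theorem of \cite{gun}. The second paragraph of the proof is a known argument, usually attributed to W\'ojcik, for Schinzel's theorem on abelian binomials \cite{schinzel}.

\begin{lemma}\label{kummer}
Let $g(z)=1+\lambda_2e^{\mu_2z}+\ldots+\lambda_ne^{\mu_nz}$, and suppose that $\alpha=e^{\mu_2}$ is algebraic and not a root of unity. Then the non-degenerate rational zeros of $g$ have bounded denominators.
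\end{lemma}

\noindent{\bf Proof:} Let $k$ be the field generated by the $\lambda_j$ and the $e^{\mu_j}$. As $k$ is finitely generated, its algebraic elements form a number field $k_0$. Let $w$ be the number of roots of unity in $k_0$, and let $L$ be obtained from $k$ by adjoining all roots of unity. Let $r/s$ be a non-degenerate zero, in lowest terms with $s>0$. Each term of $g(r/s)$ has its $s$th power in $k$, and so is an eigenvector of every $L$-automorphism of $L^{alg}$. By $(\dagger)$ its eigenvalue is that of the term $1$. Hence all the terms lie in $L$. For $\theta=e^{\mu_2/s}$ we now have $\theta^r\in L$ and $\theta^s=\alpha\in L$, so $\theta\in L$.

The group $G=\operatorname{Gal}(L/k)$ is abelian. Let $\sigma\in G$ act on the $s$th roots of unity as the $c$th power. For any $\tau\in G$ we have $\tau\theta=\zeta\theta$ with $\zeta^s=1$, and then $\tau(\sigma\theta)=\sigma(\zeta\theta)=\zeta^c\sigma\theta$. So $\theta^c/\sigma\theta$ is fixed by $G$ and lies in $k$. Its $s$th power is $\alpha^{c-1}$. The order $m$ of $\alpha$ in $k^\times/(k^\times)^s$ therefore divides both $s$ and $c-1$, so $\sigma$ fixes the $m$th roots of unity. Since $\sigma$ was arbitrary, $m$ divides $w$.

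Thus $\alpha^w$ is an $s$th power in $k$, and hence in $k_0$. By Dirichlet's Unit Theorem and the factorization of ideals, $k_0^\times$ modulo roots of unity is a free abelian group. The class of $\alpha^w$ in it is nontrivial, so only finitely many $s$ are possible. \qed

\section{Infinite sets of zeros of finite transcendence degree}

In this section we assume that
\begin{enumerate}
\item $f$ is a nonzero element of $\mathcal E$;
\item $X$ is an infinite subset of $Z(f)$;
\item $\td_\Q(X)$ is finite.
\end{enumerate}
We will show that $f$ is divisible by a binomial which vanishes at infinitely many points of $X$. For this we are free to replace $X$ by an infinite subset. We are also free to make an affine substitution, replacing $f(z)$ by $f(x+yz)$ and $X$ by $(X-x)/y$. By Lemmas \ref{skolem} and \ref{division}, it is enough to reach $X\subseteq\Z$ by such moves.

\medskip
\noindent{\bf Reduction 1: non-degenerate zeros.} For each $x\in X$ choose a minimal nonempty set of terms of $f$ whose sum vanishes at $x$. After shrinking $X$, this set is the same for all $x$. Divide the subsum by one of its terms, rename the exponents, and write the coefficients as exponentials. We obtain
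$$g(z)=1+e^{\nu_2+\mu_2z}+\ldots+e^{\nu_n+\mu_nz},$$
with $n\geq2$ and the $\mu_j$ distinct and nonzero, such that every $x\in X$ is a non-degenerate zero of $g$. Later substitutions are applied to $g$ as well as to $f$.

If $g$ is simple, it is a nonzero Laurent polynomial in some $e^{\mu z}$ with $\mu\neq0$. Then $e^{\mu x}$ is constant on an infinite subset of $X$. This subset lies in a coset of $(2\pi i/\mu)\Z$, and an affine substitution moves it into $\Z$. So from now on we may suppose that $\mu_2$ and $\mu_3$ are linearly independent over $\Q$.

\medskip
\noindent{\bf Reduction 2: finite dimension.} Apply Lemma \ref{schanuel} to the field generated by $X$, the $\nu_j$ and the $\mu_j$. As the first term of $g$ is $e^0$, we get a finite dimensional $\Q$-space $A$ with
\begin{equation}\label{inA}
\nu_j+\mu_jx\in A\qquad\mbox{for all $j$ and all $x\in X$.}
\end{equation}
In particular $X\subseteq\mu_2^{-1}(A-\nu_2)$. So we can choose a $\Q$-affine subspace $V$ of $K$ of least finite dimension among those containing infinitely many points of $X$. Replace $X$ by $X\cap V$ and translate $V$ to the origin; this changes the $\nu_j$ but preserves (\ref{inA}). Now $V$ is a nonzero vector space containing $X$, and each proper affine subspace of $V$ contains only finitely many points of $X$.

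\medskip
\noindent{\bf Reduction 3: algebraic exponentials.} We claim that $e^{\mu_jy}$ is algebraic for all $j$ and all $y\in V$. Suppose that $t=e^{\mu_jy}$ is transcendental, and let $v$ be given by Lemma \ref{wronskian}. The map $x\mapsto v(e^{\mu_jx})$ is a $\Q$-linear form on $V$, and it takes the value $1$ at $y$. By (\ref{inA}) and the lemma, it takes only finitely many values on $X$. So finitely many affine hyperplanes of $V$ cover $X$, contrary to the choice of $V$.

\medskip
\noindent{\bf Reduction 4: dimension one.} Here we use the well known deduction of the four exponentials statement from (SC). Suppose that $y,y'\in V$ are linearly independent. Among $\mu_2y,\mu_2y',\mu_3y,\mu_3y'$ choose a basis of their $\Q$-span. The exponentials of this basis are algebraic, so by (SC) the basis is algebraically independent. The four products are thus nonzero linear forms in a polynomial ring over $\Q$, and
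$$(\mu_2y)(\mu_3y')=(\mu_2y')(\mu_3y).$$
By unique factorization, $\mu_2y$ is a rational multiple of $\mu_2y'$ or of $\mu_3y$. The first case contradicts the independence of $y,y'$, and the second that of $\mu_2,\mu_3$. Hence $\dim V=1$. After rescaling the variable we have $X\subseteq V=\Q$, and all the $e^{\mu_j}$ are algebraic.

\medskip
\noindent{\bf Reduction 5: integer zeros.} The independent numbers $\mu_2,\mu_3$ cannot both lie in $2\pi i\Q$, so we may suppose that $e^{\mu_2}$ is not a root of unity. By Lemma \ref{kummer} the elements of $X$ have a common denominator. One more rescaling gives $X\subseteq\Z$, as required.

\medskip
This yields Theorem 4.1 of \cite{DMT}.

\begin{thm}\label{main}
(SC) Let $K$ be a $LECS$-field and let $f\in\mathcal E$. If $f$ vanishes on an infinite set of finite transcendence degree, then $f$ is divisible by a simple polynomial. If $f$ is irreducible, then every infinite subset of $Z(f)$ has infinite transcendence degree, and hence infinite linear dimension, over $\Q$.
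\end{thm}

\noindent{\bf Proof:} Under the first hypothesis a binomial $1-ae^{\mu z}$ divides $f$. This is trivial for $f=0$, and otherwise it has just been proved. Taking $b$ with $b^2=a$, we can then write
$$f=(1-be^{\mu z/2})\cdot\bigl((1+be^{\mu z/2})\,q\bigr),\qquad q\in\mathcal E.$$
Both factors have zeros in $K$, so neither is a unit and $f$ is not irreducible. This gives the second assertion. \qed

\begin{remark}\label{shortcut}
By \cite{ESS}, the equation $1+u_2+\ldots+u_n=0$ has only finitely many non-degenerate solutions in a subgroup of $K^\times$ of finite rank. If this is granted, as it is in \cite{DMT}, a binomial factor of $f$ can be found from Lemmas \ref{schanuel} and \ref{division} alone.

Let $A$ be given by Lemma \ref{schanuel} for the field generated by $X$, the exponents $\mu_j$ of $f$, and a logarithm of each $\lambda_j$. For $x\in X$, partition the terms of $f(x)$ into non-degenerate vanishing sums. The ratios of terms in the same part lie in the finite rank group $e^A$, so by \cite{ESS} they take finitely many values. Hence two distinct points $x,x'\in X$ give the same partition and the same ratios. Then $e^{\mu_j(x'-x)}$ depends only on the part containing $j$. So $f$ vanishes on $x+(x'-x)\Z$, and Lemma \ref{division} applies.
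\end{remark}

\end{document}
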